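\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\lev}{\operatorname{lev}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{The threshold degree for spanning forests and tree tilings in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $n$-vertex forest $F$, let $\tau(F)$ be the maximum of $\frac{n}{|S|}\ln\frac{n}{n-\ell(S)}$ over all vertex sets $S$, where $\ell(S)$ counts the leaves hanging from $S$. Let $d$ be a large constant. We prove that \whp{} the random regular graph $G(n,d)$ does not contain $F$ if $d\le(1-\epsilon)\tau(F)$. We also prove that \whp{} it does contain $F$ if $d\ge(1+\epsilon)\tau(F)+C\Delta(F)$, provided that $F$ has linearly many leaves or is a factor of a tree on $d^{O(1)}$ vertices. This locates the threshold degree of each such forest up to a constant factor, and asymptotically when $\tau(F)/\Delta(F)$ is large. In particular, maximum degree $(1-\epsilon)d/\ln d$ always suffices, which is best possible, and maximum degree $cd$ suffices if linearly many vertices of $F$ are not leaves.
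\end{abstract}

\section{Introduction}
Let $G(n,d)$ be a uniformly random $d$-regular graph on $n$ vertices, where $d$ is fixed, $nd$ is even and $n\to\infty$. For a tree $T$ on $k$ vertices, a \emph{$T$-factor} is the $n$-vertex forest made of $\lfloor n/k\rfloor$ disjoint copies of $T$ and fewer than $k$ isolated vertices.

Robinson and Wormald \cite{RW94} proved that \whp\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} $G(n,d)$ is Hamiltonian for $d\ge3$, which takes care of factors of paths. Stars behave differently. Their centres must dominate the graph, and as Alon and Wormald \cite{AW10} observed, a dominating set of $G(n,d)$ typically needs $(1-o_d(1))n\log d/d$ vertices. Diskin, Hoshen and Zhukovskii \cite{DHZ} showed that stars are the worst case among trees of a given order: \whp{} $G(n,d)$ has a $T$-factor for every tree $T$ on at most $(1-\epsilon)d/\log d$ vertices. They asked for a description of all trees that tile $G(n,d)$. They also asked whether the same bound, imposed on the \emph{maximum degree} only, guarantees any given spanning forest.

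Work on large trees in sparse expanders has mostly treated the maximum degree $\Delta$ as a constant. Building on Friedman and Pippenger \cite{FP87} and Haxell \cite{H01}, Alon, Krivelevich and Sudakov \cite{AKS07} embedded almost spanning trees. Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP} embedded all spanning trees of bounded degree in $(n,d,\lambda)$-graphs with $d/\lambda=\Omega(\log^3n)$. For the binomial random graph, see Montgomery \cite{M19} and Cohen Antonir, Lichev and Zhukovskii \cite{CLZ}. For constant $d$, the result closest to ours is due to Pavez-Sign\'e \cite{PS23}: if $d/\lambda$ is large in terms of $\Delta$ and $\gamma$, then an $(n,d,\lambda)$-graph contains every spanning tree with maximum degree $\Delta$ and at least $\gamma n$ leaves. That proof passes to well-separated subsets of the tree, so in $G(n,d)$ it requires $\Delta$ to be at most a small power of $d$.

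We determine how large $d$ has to be for each individual forest in two wide classes. Given an $n$-vertex forest $F$ and $S\subseteq V(F)$, let $\ell_F(S)$ be the number of leaves of $F$ that lie outside $S$ and have their neighbour in $S$. Define
\[
\tau(F):=\max_{\varnothing\ne S\subseteq V(F)}\ \frac{n}{|S|}\log\frac{n}{n-\ell_F(S)}.
\]
A set $S$ in $G(n,d)$ fails to dominate about $ne^{-d|S|/n}$ vertices. Thus $\tau(F)$ is, heuristically, the degree at which every set becomes able to reach the leaves that it has to carry.

\begin{theorem}\label{th:main}
For all $\epsilon,\gamma\in(0,1)$ there is a constant $C$ such that the following holds for every fixed $d\ge C$ and every sequence $F=F_n$ of $n$-vertex forests.
\begin{enumerate}[(a)]
\item If $d\le(1-\epsilon)\tau(F)$, then \whp{} $G(n,d)$ contains no copy of $F$.
\item Suppose that $F$ has at least $\gamma n$ leaves, or that $F$ is a $T$-factor for a tree $T$ on at most $d^{1/\gamma}$ vertices. If
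\[
d\ge(1+\epsilon)\tau(F)+C\Delta(F),
\]
then \whp{} $G(n,d)$ contains a copy of $F$.
\end{enumerate}
\end{theorem}

Since $d\ge\Delta(F)$ is also necessary, the threshold degree of every forest in (b) is $\Theta(\tau(F)+\Delta(F))$. It is asymptotic to $\tau(F)$ when $\tau(F)/\Delta(F)$ is large.

To bound $\tau(F)$, put $x=\ell_F(S)/n$ and $\Delta=\Delta(F)$. Then $x\le\Delta|S|/n$ and $x\le1-|S|/n$, so $x\le\Delta/(\Delta+1)$. Also $x\le1-\nu$, where $\nu n$ is the number of vertices that are not leaves. As $-\log(1-x)/x$ is increasing,
\begin{equation}\label{eq:tau}
\tau(F)\le(\Delta+1)\log(\Delta+1)\qquad\text{and}\qquad\tau(F)\le\Delta\cdot\frac{\log(1/\nu)}{1-\nu}.
\end{equation}
Theorem \ref{th:main} therefore has the following consequence.

\begin{maincor}\label{cor:main}
For all $\epsilon,\gamma\in(0,1)$ there is $c>0$ such that the following holds for every sufficiently large fixed $d$. Let $F$ be an $n$-vertex forest with at least $\gamma n$ leaves, or a $T$-factor with $|V(T)|\le d^{1/\gamma}$. Then \whp{} $G(n,d)$ contains $F$ in each of the following cases:
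\begin{enumerate}[(i)]
\item $\Delta(F)\le(1-\epsilon)d/\log d$;
\item $\Delta(F)\le cd$, and at least $\gamma n$ vertices of $F$ are not leaves.
\end{enumerate}
\end{maincor}

A few comments on these statements follow.
\begin{itemize}
\item Star-factors show that (i) is asymptotically best possible. For fixed $d$ there are finitely many trees on at most $d^{1/\gamma}$ vertices, so (i) contains the existence theorem of \cite{DHZ}, though not its algorithmic counterpart. It also applies to connected spanning trees of any depth that have $\gamma n$ leaves.
\item By (ii), the factor $\log d$ is needed only when nearly all vertices are leaves. Theorem \ref{th:main} describes the transition. For example, fix $\alpha\in(0,1)$ and let $T$ be a star with a path of $k^\alpha$ vertices attached to its centre, with $k$ vertices in total. Taking $S$ to be the set of centres and using \eqref{eq:tau}, the threshold degree for a $T$-factor is $(1-\alpha+o_k(1))k\log k$.
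\end{itemize}

We do not settle the questions of \cite{DHZ} in full. Part (b) says nothing about trees that have few leaves and more than $d^{O(1)}$ vertices, although we expect it to hold for all forests. Our proof treats one forest at a time, so it does not show that $G(n,d)$ contains all the forests in (b) simultaneously. Finally, when $\tau(F)=O(\Delta(F))$, the leading constant of the threshold remains undetermined.

\subsection{Organisation}
Section \ref{s:outline} sketches the argument and Section \ref{s:prelim} gathers the tools. The main step, Proposition \ref{prop:cover}, is proved in Section \ref{s:cover}. We deduce Theorem \ref{th:main}(b) for forests with many leaves in Section \ref{s:leaves}, and for tree factors in Section \ref{s:graft}. Part (a) is a first moment calculation, given in Appendix \ref{s:lower}.

\subsection{Notation}
All host graphs have the same $n$-element vertex set $V$. We write $N_G(A)$ for the set of vertices with a neighbour in $A$, and $e(A,B)$ for the number of adjacent pairs in $A\times B$. Logarithms are natural, and $L:=\lceil\log^2n\rceil$. Asymptotic notation refers to $n\to\infty$, with implicit constants that may depend on $d$. A quantity is $\tilde O(1)$ if it is at most a fixed power of $\log n$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In a rooted tree, a vertex is \emph{internal} if it has a child. Roundings that do not matter are omitted.

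\section{Proof outline}\label{s:outline}
By contiguity, we may work in a union of independent random graphs: a regular graph $G_0$ holding most of the degree, a regular graph $G_1$ of degree about $\eta d$, and about $\eta d$ Hamilton cycles. The use of such sprinkling for tree factors was suggested in \cite{DHZ}. Most of the embedding takes place in $G_1$, by the method of Friedman and Pippenger with rollbacks \cite{FP87,H01,M19,DKN22}.

Suppose first that $F$ has many leaves. We set aside a small, representative part of the tree and embed the internal vertices of the rest. We then expose $G_0$. The inequality $d\ge(1+\epsilon)\tau(F)$ implies that the only obstacle to matching the leaves is a set $X$ of poorly dominated vertices, and that $|X|$ is a tiny fraction of the number of internal vertices. The part that was set aside must cover $X$ exactly.

Montgomery's covering lemma \cite{M19}, which is also used in \cite{PS23}, performs such a task in stages, steering longer and longer paths of the tree towards the uncovered vertices. We follow this plan, but there are two new difficulties.

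The first is that $\Delta$ may be linear in $d$. The tree may then have only about $n/\Delta^h$ vertices of height $h$, too few for expansion alone to connect them to $X$. We grow temporary trees of depth $h$ from the uncovered vertices, and let each vertex of height at least $h$ try to hit their ends with fresh edges of the Hamilton cycles. The temporary trees grow faster than $\Delta^h$, and this makes the trials succeed often enough.

The second is that $X$ is not known in advance. It meets the region used for the embedding, and it may contain whole balls of $G_1$. We sort its vertices by how deeply they are buried and cover them from the inside outwards.

For a factor of a tree with few leaves, the leaves cannot absorb the unused part of the embedding region. We build an absorber out of bare paths instead, using a version of Montgomery's robustly matchable templates \cite{M19}. Matchings in the templates recombine pieces of different copies of $T$, but the result is always a $T$-factor. The same covering proposition then finishes the proof.

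\section{Preliminaries}\label{s:prelim}
We use the Chernoff and Hoeffding bounds and the Lov\'asz Local Lemma in their usual forms \cite{AS16}. An event that holds \whp{} in the configuration model also holds \whp{} in $G(n,d)$ \cite{W99}.

\begin{thm}[see {\cite[Corollary 4.17]{W99}}]\label{th:contig}
Let $d=d_0+d_1+2r$ be fixed, where $d_0,d_1\ge3$, $r\ge1$ and $d_1$ is even. Let $G_0\sim G(n,d_0)$, $G_1\sim G(n,d_1)$ and uniformly random Hamilton cycles $H_1,\dots,H_r$ be independent. These graphs are edge-disjoint with probability bounded away from zero, and conditionally on this event their union is contiguous to $G(n,d)$.
\end{thm}

It therefore suffices to find $F$ \whp{} in the unconditioned union. Until the end of Section \ref{s:graft} we fix constants
\[
1/C\ll\theta\ll\beta\ll\kappa\ll\eta\ll\epsilon,\gamma,
\]
and integers $d\ge C$ and $3\le\Delta\le3d/C$. We take $d_1=2\lceil\eta d/2\rceil$ and $r=\lceil\eta d\rceil$, so that $d_0\ge(1-4\eta)d$.

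Call a $d'$-regular graph an \emph{expander} if its non-trivial eigenvalues are at most $2\sqrt{d'}$ in absolute value. By Friedman's theorem \cite{F08}, \whp{} $G_0$ and $G_1$ are expanders. The expander mixing lemma states that
\begin{equation}\label{eq:mix}
\big|e(A,B)-d'|A||B|/n\big|\le2\sqrt{d'|A||B|}\qquad\text{for all }A,B\subseteq V.
\end{equation}

\begin{lemma}\label{l:exp}
Let $A,B$ be vertex sets in a $d'$-regular expander.
\begin{enumerate}[(i)]
\item If $e(A,B)=0$, then $|A||B|\le4n^2/d'$.
\item If each vertex of $A$ has at least $\rho d'$ neighbours in $B$, then $|B|\ge\min\{\rho n/2,\ \rho^2d'|A|/16\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both follow from \eqref{eq:mix}. In (ii), if $|B|<\rho n/2$, then $\rho d'|A|/2\le2\sqrt{d'|A||B|}$.
\end{proof}

From now on we condition on $G_1$ and assume that it is an expander. Put each vertex independently into $R$, $R'$ or $R''$ with probabilities $3\kappa$, $(1-3\kappa)/2$ and $(1-3\kappa)/2$. By the Chernoff bound and the Local Lemma, there is an outcome in which every vertex has between $2\kappa d_1$ and $4\kappa d_1$ neighbours in $R$, and at least $d_1/3$ neighbours in each of $R'$ and $R''$. Fix such a partition. By double counting, $2\kappa n\le|R|\le4\kappa n$ and $|R'|,|R''|\ge n/3$.

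We use the Friedman--Pippenger method in the form of an online matching lemma, following \cite{FFP88,H01}. Suppose that each $v\in V$ has a set $\Gamma(v)\subseteq N_{G_1}(v)$, and write $\Gamma(A)=\bigcup_{v\in A}\Gamma(v)$. An \emph{assignment} is a set of pairs $(a,b)$ with $b\in\Gamma(a)$ whose second entries are distinct. These second entries are the \emph{assigned} vertices. The \emph{load} of $a$ is the number of pairs with first entry $a$.

\begin{lemma}\label{l:online}
Let $D,m,M$ be positive integers. Suppose that $|\Gamma(A)|\ge D|A|$ whenever $|A|\le2m$, and $|\Gamma(A)|\ge M+2Dm$ whenever $|A|\ge m$. Then there is a non-empty family of \emph{good} assignments, closed under taking subsets, with the following property. If a good assignment has fewer than $M$ pairs and $a$ has load less than $D$, then some pair $(a,b)$ can be added so that the assignment stays good.
\end{lemma}
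\begin{proof}
Let $I$ be the set of assigned vertices, and put
\[
s(A)=|\Gamma(A)\setminus I|-\sum_{a\in A}\big(D-\operatorname{load}(a)\big).
\]
Call the assignment good if $s(A)\ge0$ whenever $|A|\le2m$. The empty assignment is good. Deleting a pair $(a,b)$ never decreases $s(A)$, because $a\in A$ implies $b\in\Gamma(A)$.

Consider a good assignment with fewer than $M$ pairs, and call $A$ tight if $|A|\le2m$ and $s(A)=0$. The second hypothesis shows that tight sets have fewer than $m$ elements. Since $s$ is submodular, a union of two tight sets is tight. Hence the union $A^*$ of all tight sets avoiding $a$ is tight. From $s(A^*\cup\{a\})\ge0$ we get a vertex $b\in\Gamma(a)\setminus(I\cup\Gamma(A^*))$. Adding $(a,b)$ decreases $s(A)$, by one, only if $a\notin A$ and $b\in\Gamma(A)$. No such set is tight.
\end{proof}

We call this operation a \emph{request} by $a$, which \emph{returns} $b$. Deleting pairs is called \emph{releasing} them.

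\begin{corollary}\label{c:almost}
Let $0<\xi\le1/3$, and let $U\subsetneq V$ be a set in which every vertex of $G_1$ has at least $d_1/3$ neighbours. Then $G_1[U]$ contains every forest with at most $|U|-\xi n$ vertices and maximum degree at most $\xi^2d_1/36-2$.
\end{corollary}
\begin{proof}
Join the components to form a tree of maximum degree at most $D=\lfloor\xi^2d_1/36\rfloor$. Take $\Gamma(v)=N_{G_1}(v)\cap U$, $m=\lceil8n/(\xi d_1)\rceil$ and $M=\lfloor|U|-\xi n\rfloor$, so that $2Dm\le\xi n/2$. The two hypotheses of Lemma \ref{l:online} follow from Lemma \ref{l:exp}(ii) and (i), respectively. Embed the root by a request from a vertex outside $U$, and every other vertex by a request from the image of its parent.
\end{proof}

\begin{corollary}\label{c:small}
Let $\rho\in\{\kappa,1/3\}$ and $D_\rho=\lfloor\rho^2d_1/200\rfloor$. If $|\Gamma(v)|\ge\rho d_1$ for all $v$, then Lemma \ref{l:online} applies with $D=2D_\rho$ and $M=\lfloor\rho n/4\rfloor$.
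\end{corollary}
\begin{proof}
Take $m=\lceil8n/(\rho d_1)\rceil$. Then $4D_\rho m\le\rho n/4$, and both hypotheses follow from Lemma \ref{l:exp}(ii).
\end{proof}

In the setting of Corollary \ref{c:small}, let $A$ be a set of vertices of load at most $D_\rho$, and let $t\le|A|D_\rho^h$. A \emph{fan} of depth $h$ from $A$ with $t$ \emph{ends} is built as follows. Layer $0$ consists of $\lceil t/D_\rho^h\rceil$ vertices of $A$. For $1\le j\le h$, layer $j$ consists of $\lceil t/D_\rho^{h-j}\rceil$ vertices returned by requests from layer $j-1$, with at most $D_\rho$ requests per vertex. The ends are the vertices of layer $h$. This takes at most $2t+h$ requests. Whenever we build a fan, requests will return only unused vertices of load zero outside $A$. Each end is then joined to $A$ by a unique path of length $h$ in the fan.

Finally, we order every rooted tree by a depth-first search from the root, in which a child with the most descendants is always visited last. We call this the \emph{preorder}.

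\begin{lemma}\label{l:order}
In a rooted tree with at most $n+1$ vertices and maximum degree at most $\Delta$, only $O(\log n)$ edges leave any initial segment of the preorder.
\end{lemma}
\begin{proof}
Let $w$ be the last vertex of the segment. A leaving edge starts at $w$, or at an ancestor $u$ of $w$ whose child towards $w$ is not its last child. The subtree of that child has at most half as many vertices as the subtree of $u$, so there are $O(\log n)$ such ancestors.
\end{proof}

\section{Reaching the barren ground}\label{s:cover}
In this section we show that a small part of a tree can cover a given set $X$, while using no other vertices outside $R$. We write $D=D_\kappa$. Note that $D/\Delta$ is as large as we wish in terms of $\theta$.

\subsection{Buried vertices}
Let $X\subseteq V$ with $|X|\le\kappa n/8$. Starting from $X$, keep adding vertices that have fewer than $\kappa d_1$ neighbours (in $G_1$) in the part of $R$ outside the current set. Let $W_0$ be the final set. Each added vertex has more than $\kappa d_1$ neighbours in the set to which it is added. Lemma \ref{l:exp}(ii) thus rules out the addition of $|X|+1$ vertices, so $|W_0|\le2|X|$. For $i\ge0$, define
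\[
W_{i+1}=\{v\in V:\ |N_{G_1}(v)\cap(R\setminus W_i)|<\kappa d_1\}.
\]
Then $W_0\setminus X\subseteq W_1\subseteq W_0$, and by induction $W_{i+1}\subseteq W_i$. Every vertex of $W_{i+1}$ has more than $\kappa d_1$ neighbours in $R\cap W_i$, so Lemma \ref{l:exp}(ii) gives
\begin{equation}\label{eq:W}
|W_i|\le2|X|/D^i.
\end{equation}
The \emph{level} $\lev(v)$ is the least $i\ge0$ with $v\notin W_{i+1}$. Vertices of positive level, that is, those of $W_1$, are \emph{buried}. Throughout this section, requests use
\[
\Gamma(v)=N_{G_1}(v)\cap\big(R\setminus W_{\lev(v)}\big).
\]
Since $|\Gamma(v)|\ge\kappa d_1$, Corollary \ref{c:small} applies. A request by a buried vertex returns a vertex of smaller level. A request by any other vertex returns a vertex outside $W_0$.

\begin{lemma}\label{l:shallow}
Let $X$ be a random set of size at most $\kappa n/8$ such that $\Pr(A\subseteq X)\le(\kappa^2/150)^{|A|}$ for all $A\subseteq R$. Then \whp{} every component of $G_1[W_1]$ has at most $\log n$ vertices.
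\end{lemma}
\begin{proof}
Let $A$ be a component of size $a$. By Lemma \ref{l:exp}(ii), $A$ has at least $\kappa^2d_1a/16$ neighbours in $R\cap W_0$. All of them lie in $A\cup X$, so at least $s=\lceil\kappa^2d_1a/20\rceil$ of them lie in $X$. For a fixed connected set $A$, this has probability at most $\binom{d_1a}{s}(\kappa^2/150)^s\le e^{-s}$. There are at most $n(ed_1)^a$ connected sets of size $a$. The probability of a component with more than $\log n$ vertices is therefore at most $\sum_{a>\log n}ne^{-2a}=o(1)$.
\end{proof}

\subsection{The covering proposition}

\begin{proposition}\label{prop:cover}
Let $T$ be a rooted tree with at most $n+1$ vertices and maximum degree at most $\Delta$. Let $V(T)=V_1\cup V_2$ be a partition with the root in $V_1$, and let $p$ be the number of internal vertices in $V_2$. Let $X\subseteq V$, and let $\varphi$ embed $T[V_1]$ into $G_1-(R\cup X)$. Suppose that these objects are independent of $H_1,\dots,H_r$ and satisfy the following.
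\begin{enumerate}[(C1)]
\item $|V_2|\le\kappa n/200$, $p\ge\beta n\log d/(4d)$ and $|X|\le p/100$.
\item At most $\log^6n$ internal vertices in $V_2$ have a neighbour in $V_1$. Distinct components of $T[V_1]$ are at distance more than $3L$ in $T$.
\item Every component of $G_1[W_1]$ that meets $\varphi(V_1)$ has at most $\log n$ vertices.
\end{enumerate}
Then \whp{} $\varphi$ extends to an embedding of $T$ into $G_1\cup H_1\cup\dots\cup H_r$ with $X\subseteq\varphi(V_2)\subseteq R\cup X$.
\end{proposition}

The proof occupies the rest of this section. We identify embedded vertices with their images when speaking of levels and requests. A vertex of $X$ is \emph{covered} once it lies in the image of $\varphi$.

Put $t^*=\lfloor\kappa n/20\rfloor$, and let $h^*$ be the least integer with $D^{h^*}\ge t^*$. By \eqref{eq:W}, $W_{h^*}=\varnothing$, so all levels are less than $h^*$. For $1\le h\le h^*$, set
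\[
n_h=\frac{p}{8(4\Delta)^{h-1}},\qquad x_h=\frac{p}{100(8\Delta)^{h-1}},
\]
and set $x_{h^*+1}=0$. We have $(h+1)x_h\le n_h/2$. Since $D\ge8\Delta$ and $p=\Omega(n)$, we also have $n_h=\Omega(2^{h^*})=n^{\Omega(1)}$.

\subsection{Preparing the tree}
For each component of $T[V_1]$ not containing the root, the $L$ nearest ancestors of its top vertex form a \emph{link}. By (C2), the links lie in $V_2$ and are pairwise disjoint, and there are $\tilde O(1)$ of them.

We begin with an \emph{initial stage}. First embed, by requests, all leaves in $V_2$ whose parent is in $V_1$. Then, as long as some buried embedded vertex has an unembedded neighbour, embed that neighbour by a request. By (C2) and (C3), this loop embeds $\tilde O(1)$ vertices, each within distance $\log n$ of $V_1$. In particular, the pieces grown from different components of $T[V_1]$ stay far apart, and each link is entered only from below and for at most $\log n$ steps. At the end of the stage, no buried vertex has an unembedded neighbour.

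Order the pairs $(i,h)$ with $0\le i<h\le h^*$ by decreasing $i$, and for equal $i$ by increasing $h$. As $\sum_{h\ge1}h4^{-h}=4/9$, we can cut $V_2$, listed in preorder, into consecutive \emph{parts} $V_{i,h}$ such that $V_{i,h}$ has at least $4^{-h}p$ internal vertices. Let $E\subseteq V_2$ consist of
\begin{itemize}
\item the link vertices and their parents;
\item the vertices embedded in the loop above;
\item the internal vertices in $V_2$ that have a neighbour in $V_1$;
\item the ends of the edges of $T[V_2]$ that join different parts.
\end{itemize}
Let $E^+$ consist of $E$ and all ancestors of its vertices within distance $h^*$. By Lemma \ref{l:order}, $|E^+|=\tilde O(1)$. A vertex of $V_{i,h}$ is \emph{tall} if it is the top of a downward path with $h$ edges inside $V_{i,h}\setminus E^+$.

\begin{claim}\label{cl:tall}
The part $V_{i,h}$ has at least $n_h$ tall vertices.
\end{claim}
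\begin{proof}
For $j\ge1$, let $N_j$ count the tops of downward paths with $j$ edges inside $V_{i,h}\setminus E^+$. An internal vertex of $V_{i,h}\setminus E$ has its parent and all its children in $V_{i,h}$. Hence $N_1\ge4^{-h}p-2|E^+|$ and $N_{j+1}\ge N_j/\Delta-|E^+|$. It follows that $N_h\ge2n_h-(h+1)|E^+|\ge n_h$.
\end{proof}

\subsection{The embedding}
Orient each $H_j$ at random. Let $B=\lfloor r/\Delta\rfloor$, and give each non-root vertex of $T$ a set of $B$ of the cycles, so that siblings get disjoint sets.

We embed the parts in order, one per \emph{step}. During step $(i,h)$, let $X'$ denote the current set of uncovered vertices of $X$ that have level $i$. The \emph{goal} of the step is $|X'|\le x_{h+1}$. We go through $V_{i,h}$ in preorder. When we meet an unembedded vertex $v$, its parent $u$ is already embedded, and we act as follows.

\begin{enumerate}[1.]
\item \emph{If $v$ is a link vertex}, we close the link. Its unembedded vertices form the interior of a path between two embedded vertices, of length $g\ge L-\log n\ge2h^*+1$. From each of these two vertices grow a fan with $t^*$ ends, choosing depths that are at least $h^*$ and sum to $g-1$. By Lemma \ref{l:exp}(i), an edge of $G_1$ joins the two sets of ends. Embed the path through this edge and release the rest of the two fans.

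\item \emph{If $v$ is tall and the goal has not been reached}, we make up to $B$ \emph{trials}, one for each cycle given to $v$, stopping at the first success. In a trial, grow a fan of depth $h$ from $X'$ with $\min\{|X'|D^h,t^*\}$ ends. Only then reveal the successor $y$ of $\varphi(u)$ on the cycle. The trial succeeds if $y$ is an end of the fan. In that case, take a downward path witnessing that $v$ is tall, and map it onto the path of the fan from $y$ to $X'$. We call it a \emph{covering path}. After each trial, release all pairs of the fan that are not on a covering path.

\item \emph{If $v$ is still unembedded}, we embed it by a request from $\varphi(u)$.
\end{enumerate}

Only link vertices can be unembedded while having an embedded child. Thus these operations respect all edges of $T$. Apart from the current fans, the assignment has at most $|V_2|$ pairs and all loads are at most $\Delta+1\le D$. Including the fans, it has at most $|V_2|+4t^*+L<\lfloor\kappa n/4\rfloor$ pairs, as Corollary \ref{c:small} requires.

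It remains to check injectivity. The vertices of $X$ at the bottom of covering paths are used without being assigned, so we must show that later requests do not return them.

\begin{claim}\label{cl:valid}
During step $(i,h)$, requests are made only by vertices of level at most $i$. They return only unused vertices outside $W_i$.
\end{claim}
\begin{proof}
We first show, by induction on time, that a vertex of $E$ embedded after the initial stage has level $0$. The two vertices from which a link is closed belong to $E\cup V_1$ and have an unembedded neighbour. They have level $0$, by the induction hypothesis or by the stopping rule of the initial stage. So closing a link uses only vertices of level $0$.

Now let $w$ be embedded at a buried vertex after the initial stage. Either $w$ lies on a covering path, or it was returned by a request from its parent. In the latter case the parent has larger level, and so was also embedded after the initial stage. As levels are less than $h^*$, either $w$ or an ancestor within distance $h^*$ lies on a covering path. Covering paths avoid $E^+$, so $w\notin E$.

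At the start of a step, every embedded vertex with an unembedded neighbour belongs to $E\cup V_1$, and hence has level $0$. The vertices that appear during the step either belong to $X'$ or are returned by requests. So all requests of the step come from vertices of level at most $i$, and return vertices of $R\setminus W_i$. A used vertex of $R$ is either assigned, or is the bottom of a covering path. In the latter case it lies in $W_i$, because the first indices of the steps do not increase.
\end{proof}

\begin{claim}\label{cl:goal}
If $|X'|\le x_h$ at the start of step $(i,h)$, then the step reaches its goal with conditional probability $1-n^{-\Omega(1)}$.
\end{claim}
\begin{proof}
Consider a trial made when $|X'|=j>x_{h+1}$, and let $t=\min\{jD^h,t^*\}$. We have $t\ge2(p+1)$. Indeed, $t^*\ge2(p+1)$ by (C1). If $h<h^*$, then $jD^h\ge p(D/8\Delta)^h/100\ge3p$, and if $h=h^*$, then $t=t^*$.

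On each cycle, a successor is revealed at most once for each internal vertex of $V_2$. In particular, the successor of $\varphi(u)$ on the cycle being tried is still hidden. The revealed arcs split $V$ into directed paths, and this successor is uniform among the first vertices of the paths not containing $\varphi(u)$. The trial thus succeeds with conditional probability at least
\[
\frac{t-p-1}{n}\ge q_j:=\frac{\min\{jD^h,t^*\}}{2n}\ge\frac pn.
\]
So the number of trials in the step is stochastically dominated by a sum $\Xi$ of independent geometric variables with parameters $q_j$, where $x_{h+1}<j\le x_h$. For $h<h^*$, the sum of $1/j$ over this range is at most $1+\log(8\Delta)\le2\log d$. For $h=h^*$, every $q_j$ equals $t^*/(2n)$. In both cases
\[
\mathbb E\,\Xi\le\frac{2nx_h}{t^*}+\frac{4n\log d}{D^h}\le\frac{Bn_h}{4}.
\]
The last inequality uses $x_h\le n_h$, the bound
\[
n_hD^h\ge\frac{pD}{8}\ge\frac{\beta\kappa^2\eta}{10^4}\,n\log d,
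\]
and the fact that $B\ge\eta C/4$ is large in terms of $\beta,\kappa,\eta$. Moreover, $\operatorname{Var}\Xi\le(n/p)\,\mathbb E\,\Xi=O(n_h)$.

Suppose that the goal is not reached. There are at most $x_h$ covering paths in the step, and they contain at most $(h+1)x_h\le n_h/2$ vertices. Each remaining tall vertex makes $B$ trials. By Claim \ref{cl:tall}, the step has at least $Bn_h/2$ trials. By Chebyshev's inequality, this has probability $O(1/n_h)=n^{-\Omega(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Fix $i<h^*$. At the start of step $(i,i+1)$ we have $|X'|\le x_{i+1}$. For $i=0$ this is (C1), and for $i\ge1$ it follows from \eqref{eq:W}. There are $O(\log^2n)$ steps, so by Claim \ref{cl:goal}, \whp{} all of them reach their goals. The goal of step $(i,h^*)$ is that all vertices of $X$ of level $i$ are covered. Hence all of $X$ is covered. By Claim \ref{cl:valid} the resulting map is an embedding, and every vertex of $V_2$ is mapped into $R\cup X$.
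\end{proof}

\section{Putting on the leaves}\label{s:leaves}
Here we prove Theorem \ref{th:main}(b) when $F$ has at least $\gamma n$ leaves. Write $\tau=\tau(F)\le d/(1+\epsilon)$ and $\Delta=\Delta(F)+2$.

Choose a vertex of largest degree in each component of $F$, and join the chosen vertices by a path. This gives a tree $T\supseteq F$ with maximum degree at most $\Delta$ and at least $\gamma n/2$ leaves. All but at most two leaves of $T$ are leaves of $F$ with the same neighbour. Root $T$ at a vertex that is not a leaf, and let $\nu n$ be the number of internal vertices. For every set $S$ of internal vertices,
\begin{equation}\label{eq:profile}
n-\ell_T(S)\ge ne^{-\tau|S|/n}-2.
\end{equation}
Taking all internal vertices gives $\nu\ge e^{-d\nu}-2/n$, and therefore
\begin{equation}\label{eq:nu}
\nu\ge\frac{\log d}{2d}.
\end{equation}

\subsection{Splitting the tree}
Given a partition $V(T)=U_1\cup U_2$, let $P$ be the set of internal vertices in $U_1$. Let $\mathcal L$ be the set of leaves in $U_1$ whose parent is also in $U_1$. For $S\subseteq P$, let $b(S)$ be the number of vertices of $\mathcal L$ with parent in $S$.

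\begin{lemma}\label{l:split}
There is such a partition, with the root in $U_1$, that has the following properties.
\begin{enumerate}[(S1)]
\item $|U_2|\le2\beta n$, the set $U_2$ has at least $\beta\nu n/2$ internal vertices, and $|\mathcal L|\ge\gamma n/3$.
\item There are $O(\log^5n)$ edges between $U_1$ and $U_2$, and distinct components of $T[U_1]$ are at distance more than $3L$.
\item Every $S\subseteq P$ with $|S|\ge n/d$ satisfies $\nu n+b(P\setminus S)\ge\frac n2e^{-(1+2\beta)\tau|S|/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the preorder into $L$ intervals of nearly equal length, and put each into $U_2$ independently with probability $\beta$. By Lemma \ref{l:order}, $O(\log^3n)$ edges join different intervals. Move the root to $U_1$. Then, while two components of $T[U_1]$ are within distance $3L$, move the path between a closest pair to $U_1$. Each move reduces the number of components, so $O(\log^5n)$ vertices are moved in total. This gives (S2).

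List the internal vertices as $u_1,\dots,u_{\nu n}$, in decreasing order of their numbers of leaf children, and let $I_j=\{u_1,\dots,u_j\}$. By Hoeffding's inequality, a sum of bounded vertex weights over $U_2$ deviates from $\beta$ times the total weight by more than $n/\log^{1/3}n$ with probability $\exp(-\Omega(\log^{4/3}n))$. We may thus choose an outcome in which $|U_2|=\beta n+o(n)$ and, uniformly in $j$,
\[
|P\cap I_j|=(1-\beta)j+o(n),\qquad\ell_T(P\setminus I_j)=(1-\beta)\,\ell_T(I_{\nu n}\setminus I_j)+o(n).
\]
By (S2), $b(S)=\ell_T(S)+o(n)$ uniformly over $S\subseteq P$. Now (S1) follows.

For (S3), let $j=\min\{\nu n,\lceil(1+2\beta)|S|\rceil\}$. Then $|P\cap I_j|\ge|S|$, and the choice of the ordering gives $\ell_T(P\setminus S)\ge\ell_T(P\setminus I_j)$. Hence
\[
\nu n+b(P\setminus S)\ge(1-\beta)\big(n-\ell_T(I_j)\big)-o(n).
\]
Apply \eqref{eq:profile}. The error term is absorbed because the left-hand side is $\Omega(n)$ by \eqref{eq:nu}.
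\end{proof}

Fix this partition. Corollary \ref{c:almost}, with $\xi=\gamma/4$, gives an embedding $\varphi$ of $T[U_1\setminus\mathcal L]$ into $G_1-R$. We identify $P$ with its image. Let $Y_0$ be the set of unused vertices and let $Z=Y_0\setminus R$. Then
\[
R\subseteq Y_0,\qquad|Y_0|=|\mathcal L|+|U_2|,\qquad|Z|\ge\gamma n/4.
\]
None of these choices depends on $G_0$. In the rest of this section, neighbourhoods refer to $G_0$.

\subsection{Typical properties of $G_0$}

\begin{lemma}\label{l:typical}
\textbf{Whp} $G_0$ is an expander with the following properties.
\begin{enumerate}[(G1)]
\item At most $n/d^2$ vertices have fewer than $\gamma d_0/20$ neighbours in $Z$.
\item If $S\subseteq P$ and $b(S)\ge\gamma n/100$, then $|Y_0\setminus N(S)|\le\frac{\theta}{20}\big(\nu n+b(P\setminus S)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the configuration model. For (G1), fix a set $A$ of size $a=\lceil n/d^2\rceil$, and expose the partners of its half-edges one at a time. There are at least $d_0a/2$ exposures, and each finds a partner in $Z\setminus A$ with conditional probability at least $\gamma/5$. By the Chernoff bound, $e(A,Z)<\gamma d_0a/20$ has probability at most $e^{-\gamma d_0a/100}$. A union bound over the at most $(ed^2)^a$ sets $A$ proves (G1).

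For (G2), write $s=d_0|S|/n$. We claim that \whp{} every $S\subseteq P$ with $s\ge1/\eta$ satisfies
\begin{equation}\label{eq:dom}
|Y_0\setminus N(S)|\le n\max\{e^{-(1-3\eta)s},\ \theta\nu/20\}.
\end{equation}
By \eqref{eq:nu}, the second term is the larger one once $s\ge\frac32\log d$. Passing to subsets, we may therefore assume that $s\le2\log d$. In an expander, such a set $S$ spans at most $\eta d_0|S|$ edges, by \eqref{eq:mix}.

Fix $S$, and fix $U\subseteq Y_0$ whose size $xn$ is the least integer exceeding the right-hand side of \eqref{eq:dom}. Expose the partners of the half-edges at $S$ one at a time. If $S$ spans at most $\eta d_0|S|$ edges, there are at least $(1-\eta)d_0|S|$ exposures. Until $U$ is hit, each exposure hits it with conditional probability at least $x$. So the probability that $S$ spans this few edges and $e(S,U)=0$ is at most $e^{-(1-\eta)sxn}$.

The number of choices of $U$ is at most $(e/x)^{xn}\le e^{(1-2\eta)sxn}$. Since $|P|\le\nu n$ and $|S|\ge n/d_0$, there are at most $(e\nu d_0)^{|S|}$ choices of $S$ of a given size. The product of these three bounds is at most
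\[
\exp\Big(|S|\big(\log(e\nu d_0)-\eta\theta\nu d_0/20\big)\Big)\le e^{-|S|},
\]
because $\nu d_0\ge\frac13\log d$ is large. Summing over $|S|\ge n/d_0$ proves \eqref{eq:dom}.

Now let $b(S)\ge\gamma n/100$. Then $d|S|/n\ge\gamma d/(100\Delta)\ge\gamma C/300$, so \eqref{eq:dom} and (S3) both apply. We have $(1-3\eta)d_0-(1+2\beta)\tau\ge\epsilon d/4$. Consequently
\[
ne^{-(1-3\eta)s}\le2e^{-\epsilon d|S|/(4n)}\big(\nu n+b(P\setminus S)\big)\le\frac\theta{20}\big(\nu n+b(P\setminus S)\big),
\]
and (G2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(b) for forests with many leaves}
Assume the conclusions of Lemma \ref{l:typical}, and put $w=\theta\nu n$. For $X\subseteq Y_0$, let $Q(X)$ be the set of vertices of $P$ with fewer than $\gamma d_0/40$ neighbours in $Z\setminus X$. By (G1), all but $n/d^2$ of these have at least $\gamma d_0/40$ neighbours in $X$. If $|X|\le2w$, then Lemma \ref{l:exp}(ii) and \eqref{eq:nu} give
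\begin{equation}\label{eq:Q}
b(Q(X))\le\Delta\left(\frac n{d^2}+\frac{25600\,|X|}{\gamma^2d_0}\right)\le w.
\end{equation}
Call $X\subseteq Y_0$ \emph{barren} if
\[
|X|\le2w\qquad\text{and}\qquad b\big((N(X)\cap P)\setminus Q(X)\big)\le|X|.
\]
The empty set is barren. If $X$ is barren, then $b(N(X)\cap P)\le3w$ by \eqref{eq:Q}. Applying (G2) to $S=P\setminus N(X)$ then shows that in fact $|X|\le w$.

Choose $X$ uniformly at random among the barren sets of maximum size, and write $Q=Q(X)$. If the conclusions of Lemma \ref{l:typical} fail, set $X=\varnothing$. Permutations of $R$ fix $P$ and $Z$ pointwise and preserve $Y_0$ and the law of $G_0$. They therefore preserve the law of $X$. Thus $\Pr(A\subseteq X)\le(w/|R|)^{|A|}\le(\theta/2\kappa)^{|A|}$ for all $A\subseteq R$. By Lemma \ref{l:shallow}, \whp{} all components of $G_1[W_1]$ have at most $\log n$ vertices.

Delete from $T$ the vertices of $\mathcal L$ whose parent is in $P\setminus Q$. We apply Proposition \ref{prop:cover} to the remaining tree, with $V_1=U_1\setminus\mathcal L$. The set $V_2$ consists of $U_2$ and the $b(Q)\le w$ vertices of $\mathcal L$ whose parent is in $Q$. Condition (C1) follows from (S1), \eqref{eq:nu} and $|X|\le\theta\nu n$. Condition (C2) follows from (S2), and (C3) has just been checked. So \whp{} we obtain an embedding whose set $Y$ of unused vertices satisfies
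\[
Z\setminus X\subseteq Y\subseteq Y_0\setminus X,\qquad|Y|=b(P\setminus Q).
\]

It remains to match the deleted leaves to $Y$ using $G_0$. If this is impossible, Hall's theorem gives $S\subseteq P\setminus Q$ with $|N(S)\cap Y|<b(S)$. Every vertex of $S$ has at least $\gamma d_0/40$ neighbours in $Y$, and $b(S)\le\Delta|S|$. Hence Lemma \ref{l:exp}(ii) forces $b(S)>\gamma n/80$. The set $U=Y\setminus N(S)$ satisfies
\begin{equation}\label{eq:U}
|U|>b(P\setminus Q)-b(S)\ge b\big((N(U)\cap P)\setminus Q\big).
\end{equation}
In particular, $U\neq\varnothing$ and $b(P\setminus S)\le w+|U|$. By (G2), $|U|\le\frac\theta{20}(\nu n+w+|U|)$, so $|U|\le w$. Since $Q(X\cup U)\supseteq Q$, it follows from \eqref{eq:U} that $X\cup U$ is barren. This contradicts the maximality of $X$.

Thus \whp{} $T$, and with it $F$, embeds in $G_0\cup G_1\cup H_1\cup\dots\cup H_r$. Theorem \ref{th:contig} completes the proof. \qed

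\section{Grafting}\label{s:graft}
Let $F$ now be a $T$-factor, where $T$ has $k\le d^{1/\gamma}$ vertices. We may assume that $k\ge2$. Put $\Delta=\Delta(F)+2$ and $q=\lceil10/\gamma\rceil$. If $T$ has at least $k/(100q)$ leaves, then Section \ref{s:leaves} applies with $1/(200q)$ in place of $\gamma$, after increasing $C$. So assume that $T$ has fewer than $k/(100q)$ leaves. In particular, $k>200q$. Let $u^*=\lfloor\kappa n/400\rfloor$.

\begin{proposition}\label{prop:absorb}
There are sets $\Omega$ and $X_0\subseteq\Omega$, with $R\subseteq\Omega\subseteq R\cup R'$ and $|X_0|\le\kappa n/10^6$, that have the following property. For every $U\subseteq R\setminus X_0$ of size $u^*$, the graph $G_1[\Omega\setminus(X_0\cup U)]$ can be partitioned into copies of $T$.
\end{proposition}

We prove this in the next three subsections. Root $T$ at a leaf. If $T$ has $\ell$ leaves, then fewer than $2\ell$ of its vertices have degree other than $2$, and deleting them leaves fewer than $2\ell$ paths (compare \cite[Lemma 2.1]{K10}). So $T$ contains $J=\lceil k/(4q)\rceil$ disjoint downward paths on $2q+4$ vertices, all of degree $2$ in $T$. Let $u_j$ be the first vertex of the $j$-th path, and let $v_j^-,v_j,v_j^+$ be its last three vertices, in order. Thus $u_j$ and $v_j^-$ are at distance $2q+1$.

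Requests now use $\Gamma(v)=N_{G_1}(v)\cap R'$ and Corollary \ref{c:small} with $\rho=1/3$. Note that $D_{1/3}^{\,q}\ge d^{q/2}\ge k^3d$. A \emph{new vertex} is one returned by a request from a vertex of $R''$ that has made no request before. Let $\zeta>0$ be a sufficiently small absolute constant, and put $K=\lceil10^9/\zeta^2\rceil$ and $K'=\lceil2K/\zeta\rceil$.

The construction keeps at most $n/100$ pairs permanently, as we verify at its end, and holds at most $n/20$ further pairs at any time. Permanent loads are at most $4K'+\Delta+1\le D_{1/3}$. Every vertex that makes a request is either assigned or outside $R'$. So all the requests and fans below are legitimate.

\subsection{Templates}
Let $R^+$ consist of $9|R|$ new vertices. We call the vertices of $R\cup R^+$ \emph{flexible}, and write $f=10|R|$, so that $20\kappa n\le f\le40\kappa n$. Give each flexible vertex a \emph{label} in $\{1,\dots,J\}^2$, using the $J^2$ labels as equally as possible on $R$ and on $R^+$. Let $Z_j$ be the set of flexible vertices whose label contains $j$. Put $z=\lfloor3f/J\rfloor$ and $m=\lceil\zeta z\rceil$. Then $|Z_j|\le z$.

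\begin{claim}\label{cl:template}
Given $j$, we can keep at most $3Kqz$ further pairs and declare at most $m$ vertices of $Z_j$ \emph{spoiled}, so that the following holds. For every integer $0\le a\le z$, there are disjoint sets $\Pi,\Sigma$ of newly assigned vertices, with $|\Pi|=|\Sigma|+a\le2Kqz$, such that $G_1$ has a perfect matching between $\Pi$ and $\Sigma\cup Z'$ for every set $Z'$ of $a$ unspoiled vertices of $Z_j$.
\end{claim}
\begin{proof}
Take disjoint sets $A,Y_1,Y_2$ of $4z$, $2z$ and $3z$ new vertices, and let $B=Y_1\cup Y_2\cup Z_j$. Each vertex of $A\cup B$ makes $K'$ requests, and we call the returned vertices its \emph{stubs}. From each stub, grow a fan of depth $q$ with $t=\lfloor n/(1000K'z)\rfloor$ ends. This is possible because $1\le t\le k/\kappa\le D_{1/3}^{\,q}$. Altogether at most $10zK'(2t+q+1)\le n/20$ requests are made.

Repeat the following $Kz$ times. Choose a uniformly random edge of $G_1$ joining an end that belongs to $A$ to an end that belongs to $B$. Accept it if neither of the two corresponding stubs has been involved in an accepted edge. The accepted edges give internally disjoint paths of length $2q+3$ between $A$ and $B$. We regard these paths as the edges of a bipartite multigraph $\Lambda$.

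Fix $m$-sets $A'\subseteq A$ and $B'\subseteq B$. At any time, each of them has at least $K'm-Kz\ge K'm/2$ free stubs, whose fans have at least $\zeta n/4000$ ends in total. By \eqref{eq:mix}, each repetition produces an edge of $\Lambda$ between $A'$ and $B'$ with conditional probability at least $\zeta^2/10^8$. The probability that none does is at most $e^{-10z}$, and there are at most $2^{10z}$ choices of $A',B'$. So we can fix an outcome in which $\Lambda$ has an edge between every two such $m$-sets. Release all stubs and fan vertices that are not on the chosen paths.

Consider pairs of sets $A_0\subseteq A$ and $B_0\subseteq B$, each of size at most $2m$, such that
\[
|(N_\Lambda(A_0)\cap Y_1)\setminus B_0|\le|A_0|\qquad\text{and}\qquad|N_\Lambda(B_0)\setminus A_0|\le|B_0|.
\]
An $m$-set on either side is adjacent to all but fewer than $m$ vertices of the other side. So these inequalities force $|A_0|,|B_0|<m$. Choose a pair with $|A_0|+|B_0|$ maximum. Then every $S\subseteq A\setminus A_0$ with $|S|\le m$ has at least $|S|$ neighbours in $Y_1\setminus B_0$. Likewise, every $S\subseteq B\setminus B_0$ with $|S|\le m$ has at least $|S|$ neighbours in $A\setminus A_0$. Declare $Z_j\cap B_0$ spoiled.

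Given $a$, choose $Y$ with $Y_1\setminus B_0\subseteq Y\subseteq(Y_1\cup Y_2)\setminus B_0$ and $|Y|=|A\setminus A_0|-a$. For every $Z'$ as in the statement, $\Lambda$ has a perfect matching between $A\setminus A_0$ and $Y\cup Z'$. Indeed, if $S\subseteq A\setminus A_0$ violates Hall's condition, then $(Y\cup Z')\setminus N_\Lambda(S)$ violates it from the other side. Both sets would have more than $m$ elements, with no edge between them.

Finally, colour the interior vertices of each path alternately, in agreement with the bipartition $(A,B)$. Let $\Pi$ consist of $A\setminus A_0$ and all interior vertices on the side of $A$. Let $\Sigma$ consist of $Y$ and all interior vertices on the side of $B$. Each path has one matching that covers all its vertices, and another that covers just its interior. Use the first on the paths in the perfect matching of $\Lambda$, and the second on all other paths.
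\end{proof}

We apply Claim \ref{cl:template} twice for each $j$, obtaining an \emph{upper} and a \emph{lower} template. In total, at most $2mJ\le7\zeta f$ flexible vertices are spoiled.

\subsection{Balancing the templates}
Call $j$ \emph{poor} if $Z_j$ contains more than $f/(10J)$ vertices that are spoiled in some template. At most $140\zeta J$ indices are poor. Let $\mathcal J$ be the set of the other indices. Let $X_0$ consist of all spoiled vertices together with the sets $Z_j$ for poor $j$. Then $|X_0|\le500\zeta f\le\kappa n/10^6$.

Put $a=f-|X_0|-u^*$, so that $0.99f\le a\le f$. Write $a=\sum_ja_j$, where $a_j=0$ for poor $j$ and the other $a_j$ are as equal as possible. Note that $a_j\le z$.

\begin{claim}\label{cl:balance}
For every $U\subseteq R\setminus X_0$ of size $u^*$, the set $\Phi=(R\cup R^+)\setminus(X_0\cup U)$ can be partitioned into sets $\Phi_j\subseteq Z_j$ with $|\Phi_j|=a_j$.
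\end{claim}
\begin{proof}
We have $|\Phi|=a$. By Hall's theorem, it suffices to show that for every non-empty $I\subseteq\mathcal J$, at least $\sum_{j\in I}a_j$ vertices of $\Phi$ have a label meeting $I$.

Suppose that $|I|=\alpha J$ with $\alpha\le1/2$. The number of labels in $\mathcal J^2$ that meet $I$ is $|I|(2|\mathcal J|-|I|)\ge1.49\alpha J^2$. They are carried by at least $1.34\alpha f-O(1)$ vertices of $R^+$, of which at most $0.1\alpha f$ are spoiled. The others lie in $\Phi$. This suffices, because $\sum_{j\in I}a_j\le1.01\alpha f+O(1)$.

Otherwise, $I'=\mathcal J\setminus I$ has size $\alpha'J$ with $\alpha'<1/2$. A vertex of $\Phi$ whose label misses $I$ has its label in $(I')^2$. There are no such vertices if $I'$ is empty. If it is not, there are at most $\alpha'^2f+O(1)\le\sum_{j\in I'}a_j$ of them. So at least $a-\sum_{j\in I'}a_j=\sum_{j\in I}a_j$ vertices of $\Phi$ have a label meeting $I$.
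\end{proof}

For each $j$, take the sets $\Pi_j^-,\Sigma_j^-$ of the upper template and $\Pi_j^+,\Sigma_j^+$ of the lower template that correspond to $a_j$. Each vertex of $\Sigma_j^-\cup\Sigma_j^+$ makes one further request. The \emph{$j$-heads} are the vertices of $\Pi_j^-$ and those returned to $\Sigma_j^+$. The \emph{$j$-tails} are the vertices of $\Pi_j^+$ and those returned to $\Sigma_j^-$. There are
\[
M_j=a_j+|\Sigma_j^-|+|\Sigma_j^+|\le4Kqz
\]
of each. By Claim \ref{cl:template}, for any $\Phi_j$ as in Claim \ref{cl:balance} the following holds.
\begin{itemize}
\item[$(\ast)$] There are $M_j$ disjoint two-edge paths in $G_1$, each joining a $j$-head to a $j$-tail, whose middle vertices form the set $\Sigma_j^-\cup\Sigma_j^+\cup\Phi_j$.
\end{itemize}

\subsection{Growing the copies around the templates}
Start $\max_jM_j$ copies of $T$ at new vertices. Grow them simultaneously from the root downwards by requests, with the following exception.

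When $u_j$ has been embedded in all the copies, we connect copies to $j$-heads one at a time. As long as at least $n/k^3$ of the $j$-heads are unconnected, at least as many copies are unconnected. Grow a fan of depth $q$ with $n/100$ ends from the unconnected $j$-heads, and another from the images of $u_j$ in the unconnected copies. By Lemma \ref{l:exp}(i), an edge joins the two sets of ends. This gives a path of length $2q+1$ from some copy to some $j$-head, and we release the rest of the fans. In that copy, use the path to embed the segment from $u_j$ to $v_j^-$, leave $v_j$ unembedded, and map $v_j^+$ to an unused $j$-tail. The copies that are still unconnected at the end continue by ordinary requests.

Fewer than $n/k^3$ of the $j$-heads now remain, together with the same number of $j$-tails. Pair them up. By requests, grow each pair into an embedding of $T-v_j$ that maps $v_j^-$ to the head and $v_j^+$ to the tail.

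The copies contain at most $4Kqzk+Jn/k^2$ vertices. Since $zk\le12qf$, $Jz\le3f$ and $f\le40\kappa n$, the total number of permanent pairs is at most $10^4Kq^2\kappa n+n/k\le n/100$, as promised.

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
Let $\Omega$ consist of the flexible vertices, the sets $\Sigma_j^\pm$, and the vertices of all these partial copies. Given $U$, take the partition from Claim \ref{cl:balance}, and add the paths from $(\ast)$ to the partial copies. The resulting graph has vertex set $\Omega\setminus(X_0\cup U)$. Give each of its vertices its role in $T$, the middle vertices in $(\ast)$ having role $v_j$. A vertex with role $v$ has exactly one neighbour with role $v'$ for each neighbour $v'$ of $v$ in $T$, and it has no other neighbours. So this graph is a covering of the tree $T$, and each of its components is a copy of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(b) for tree factors}
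Take $\Omega$ and $X_0$ from Proposition \ref{prop:absorb}. The set $V\setminus\Omega$ contains $R''$. By Corollary \ref{c:almost} with $\xi=\kappa/10^6$, we can find disjoint copies of $T$ in $G_1-\Omega$ that leave between $\xi n$ and $\xi n+k$ of its vertices uncovered. Discard $n\bmod k$ of the uncovered vertices, and let $X$ consist of the others together with $X_0$. Then $|X|\le\kappa n/10^5$. Since $k$ divides $|\Omega|-|X_0|-u^*$, it also divides $|X|+u^*$.

Take $(|X|+u^*)/k$ further copies of $T$, and join their roots by a path. Attach one extra vertex to an end of this path, and make it the root of the resulting tree. Let $V_1$ consist of the extra vertex, and map it to any vertex outside $R\cup W_0$. Then $|V_2|=|X|+u^*\le\kappa n/200$ and $p\ge|V_2|/2\ge\kappa n/1000$, so (C1) holds. Conditions (C2) and (C3) are immediate.

By Proposition \ref{prop:cover}, \whp{} these copies can be embedded so that they cover exactly $X\cup U$, for some $U\subseteq R\setminus X_0$ of size $u^*$. We discard the extra vertex. Proposition \ref{prop:absorb} tiles $\Omega\setminus(X_0\cup U)$, which completes a $T$-factor. Theorem \ref{th:contig} transfers the conclusion to $G(n,d)$. \qed

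\appendix
\section{The lower bound}\label{s:lower}
We prove Theorem \ref{th:main}(a). Suppose that $d\le(1-\epsilon)\tau(F)$. Let $S$ attain the maximum in the definition of $\tau(F)$, and write $\sigma=|S|/n$ and $s=d\sigma$. Then
\begin{equation}\label{eq:lower}
\sigma\le1-\ell_F(S)/n\le e^{-(1+\epsilon)s}.
\end{equation}
This implies $s\le\log d$, and so $\sigma\le\log d/d$. If $F$ embeds in a $d$-regular graph, then $\ell_F(S)\le sn$. Combined with \eqref{eq:lower}, this gives $1-s\le1-(1+\epsilon)s+2s^2$, that is, $s\ge\epsilon/2$. We may therefore assume this inequality.

In a copy of $F$, at most $ne^{-(1+\epsilon)s}$ vertices outside the image of $S$ have no neighbour in that image. We show that \whp{} no set of size $\sigma n$ has this property.

Fix such a set $S'$ in the configuration model. Given the number $j\le d\sigma n$ of edges leaving $S'$, the outside half-edges paired to $S'$ form a uniformly random $j$-set. The number of undominated outside vertices is thus stochastically at least what it would be for $j=d\sigma n$. For comparison, choose each outside half-edge independently with probability $\pi=\sigma/(1-\sigma)$. Exactly $d\sigma n$ half-edges are chosen with probability at least $1/(dn+1)$, since this value is the mode. In the independent model, the number of undominated vertices is binomial with mean
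\[
\mu=(1-\sigma)n(1-\pi)^d=(1-o_d(1))\,ne^{-s},
\]
where we used $d\sigma^2\le\log^2d/d$. As $s\ge\epsilon/2$, we have $ne^{-(1+\epsilon)s}\le(1-\epsilon^2/4)\mu$ for large $d$. By the Chernoff bound and \eqref{eq:lower}, the probability that $S'$ has the property is at most
\[
(dn+1)\exp\big(-\epsilon^4ne^{-s}/40\big)\le(dn+1)\exp\big(-\epsilon^4n\sigma^{1/(1+\epsilon)}/40\big).
\]
There are at most $\exp(n\sigma\log(e/\sigma))$ choices of $S'$. Since $\sigma\le\log d/d$ is small, $\sigma\log(e/\sigma)\le\epsilon^4\sigma^{1/(1+\epsilon)}/80$. Since $\sigma\ge\epsilon/(2d)$, the union bound gives probability $e^{-\Omega(n)}$. \qed

\end{document}
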